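\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\begin{document}
\parskip=3pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centerline{A nonlinear theory for}
\centerline{the new tests of General Relativity}}

Searches for local Lorentz violation in gravity are commonly reported in
terms of nine coefficients $\bar s_{\mu\nu}$ of the Standard-Model Extension
(SME) \cite{akgrav,bk}. When Bailey reviewed the subject in 2010 \cite{mog},
eight of them had been measured. All nine are now constrained, some at a few
parts in $10^{15}$ when taken one at a time \cite{tables,gw}. The theory
behind these measurements is less complete. It starts from the action
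\begin{equation}
S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\bigl(R+s_{\mu\nu}R_T^{\mu\nu}\bigr)+S',
\label{start}
\end{equation}
where $R_T^{\mu\nu}$ is the traceless Ricci tensor and the unspecified term
$S'$ gives $s_{\mu\nu}$ a traceless vacuum value $\bar s_{\mu\nu}$. One
linearizes, and assumes that the fluctuations of $s_{\mu\nu}$, including the
Nambu-Goldstone (NG) modes, can be eliminated in a way that does not depend
on $S'$. With the factor $1/16\pi G$ omitted, the resulting Lagrangian for
$h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$ is \cite{bk,km}
\begin{equation}
\cL_{\rm SME}=\tfrac14\,\epsilon^{\mu\rho\alpha\kappa}
\epsilon^{\nu\sigma\beta\lambda}\,q_{\kappa\lambda}\,
h_{\mu\nu}\partial_\alpha\partial_\beta h_{\rho\sigma},
\qquad q=\eta-\bar s .
\label{sme}
\end{equation}
For $q=\eta$ this is linearized General Relativity (GR).

To my knowledge, no nonlinear theory with a stable vacuum and a well-posed
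initial-value problem has been shown to give (\ref{sme}) for general
$\bar s_{\mu\nu}$. The matches to vector and antisymmetric-tensor models
\cite{bk,models} reach only special $\bar s_{\mu\nu}$. Recent work on the
vector models finds that their post-newtonian expansion requires a special
curvature coupling \cite{zl}, and that their equations can lose hyperbolicity
even in flat spacetime \cite{bpw}. Einstein-aether theory is well posed for
suitable couplings \cite{sarbach}, but it has a single preferred direction,
and its PPN parameter $\gamma$ equals one \cite{fj}, unlike that of
(\ref{sme}). The closest work is Bailey's construction of the two-tensor
action through cubic order \cite{cubic}. It shows that the fluctuations
cannot be removed from the cubic terms, notes that generic kinetic terms
contain ghosts, and leaves stability and the solution of the field equations
open.

This article constructs such a theory, to all orders in the fields and for
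every $\bar s_{\mu\nu}$ for which $q$ is Lorentzian. It has eight modes of
positive energy about flat spacetime, and its full equations are locally well
posed. It reproduces (\ref{sme}) up to an error that can be made as small as
desired. Among two-derivative theories of the metric and NG modes this is the
best possible: stable NG modes always leave a nonzero error, and any stable
theory with a small error and bounded NG speeds has nearly the nonlinear
action found here. As an application, I compute $g_{00}$ for a static mass at
order $G^2$, which (\ref{sme}) leaves undetermined.

\section*{\centerline{The dual coupling}}

The Lorentz NG modes can be absorbed into an orthonormal coframe
$e^a=e^a{}_\mu dx^\mu$ \cite{bluhm}, so that
\[
g_{\mu\nu}=\eta_{ab}\,e^a{}_\mu e^b{}_\nu,\qquad
s_{\mu\nu}=\bar s_{ab}\,e^a{}_\mu e^b{}_\nu ,
\]
with signature $(-+++)$ and constant $\bar s_{ab}$. All sixteen components
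are dynamical. Equivalently, the metric is coupled to four vector fields
$e_a=e_a{}^\mu\partial_\mu$ that Lagrange multipliers keep orthonormal, so the
breaking is spontaneous. When $\bar s^a{}_b$ has distinct eigenvalues, the
frame is locally determined by $g_{\mu\nu}$ and $s_{\mu\nu}$. Define $F_{abc}$
and the spin connection by
\[
\eta_{ad}\,de^d=\tfrac12F_{abc}\,e^b\wedge e^c,\qquad
\omega_{abc}=\tfrac12(F_{abc}+F_{bca}-F_{cab}).
\]
Conversely, $F_{abc}=\omega_{abc}-\omega_{acb}$. Derivatives of $\omega$ can
be integrated by parts, so every generally covariant two-derivative action
for these fields has the form \cite{coset,itin}
\begin{equation}
S=\frac1{16\pi G}\int d^4x\sqrt{-g}\;\cK(\omega),
\label{class}
\end{equation}
where $\cK$ is a quadratic form with constant coefficients. All uniqueness
statements below refer to this class. The sign $\simeq$ denotes equality up
to a divergence.

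Near flat spacetime, put $e^a=dx^a+\eta^{ab}E_{bc}\,dx^c$ and
$E_{ab}=\frac12h_{ab}-\chi_{ab}$, where the antisymmetric $\chi_{ab}$
contains the six NG modes. To first order,
\begin{equation}
F_{abc}=\partial_bE_{ac}-\partial_cE_{ab},\qquad
\omega_{abc}=\tfrac12(\partial_bh_{ac}-\partial_ah_{bc})+\partial_c\chi_{ab},
\label{lin}
\end{equation}
and diffeomorphisms act by $\delta E_{ab}=\partial_b\xi_a$. The {\it symbol}
$\cK_k(E)$ is the value of $\cK$ on (\ref{lin}) with $\partial_a$ replaced by
a real covector $k_a$. It carries the same information as the linearized
field equations.

The symbol also determines the nonlinear theory. To see this, write
$\cK=\cK^{abc\,def}F_{abc}F_{def}$ and suppose the symbol vanishes. Then
$\cK^{abc\,def}k_bk_e=0$ for all $k$, so the coefficients are antisymmetric
in $be$ as well as in $bc$ and $ef$. They therefore equal
$\kappa^{ad}\epsilon^{bcef}$ for constants $\kappa^{ad}$. The integrand of
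(\ref{class}) is then a multiple of $\kappa_{ad}\,de^a\wedge de^d$, which is
exact.

Now introduce the dual of the spin connection and a quadratic expression in
it,
\[
W^{ab}{}_c=\tfrac12\epsilon^{abde}\omega_{dec},\qquad
Q^{ab}(W)=W^{ac}{}_cW^{bd}{}_d-W^{ac}{}_dW^{bd}{}_c .
\]

\begin{result}\label{dual}
For every constant symmetric $q$, the Lagrangian
\begin{equation}
\cL_q=-q_{ab}\,Q^{ab}(W)
\label{Lq}
\end{equation}
has quadratic part {\rm(\ref{sme})}, independent of $\chi$. Up to a
divergence it is the only member of the class {\rm(\ref{class})} with this
property.
\end{result}

\begin{proof}
By (\ref{lin}), $W^{ab}{}_c=H^{ab}{}_c+\partial_c\tilde\chi^{ab}$, where
$\tilde\chi$ is the dual of $\chi$ and
$H^{ab}{}_c=\frac12\epsilon^{abde}\partial_eh_{dc}$. The two terms of $Q^{ab}$
quadratic in $\tilde\chi$ cancel after integration by parts. The mixed terms
are divergences, because $H^{ac}{}_c=0$ and $\partial_cH^{ac}{}_d=0$. Hence
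\[
\cL_q\simeq q_{ab}H^{ac}{}_dH^{bd}{}_c\simeq
-\tfrac14\,q_{ab}\,\epsilon^{acme}\epsilon^{bdnf}\,
h_{md}\,\partial_e\partial_fh_{cn}.
\]
Since $\epsilon^{acme}\epsilon^{bdnf}=-\epsilon^{mcea}\epsilon^{dnfb}$, this
is (\ref{sme}). Uniqueness holds because the symbol determines the theory.
\end{proof}

In particular $\cL_\eta\simeq R$, so that
$\cL_q\simeq R+\bar s_{ab}Q^{ab}(W)$ to all orders. For comparison, the Ricci
identity gives $s_{\mu\nu}R_T^{\mu\nu}\simeq\bar s_{ab}Q^{ab}(\omega)$. The
coupling that yields (\ref{sme}) is thus the one displayed in (\ref{start})
with the spin connection replaced by its dual.

\section*{\centerline{What stability requires}}

The Lagrangian $\cL_q$ gives the NG modes no kinetic term. One might look for
a quite different $\cK$ in which they propagate, and in which (\ref{sme})
appears after they are eliminated. Stability excludes this.

Write $\cK=\cL_q+\cN$, and let $D_k(\chi)$ be the symbol of $\cK$ at $h=0$.
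By Result~\ref{dual} it is also the symbol of $\cN$ at $h=0$. Fix a basis and
a number $c_*\ge1$, and consider the sets of covectors
\[
{\cal T}=\{(1,\vec k):|\vec k|\le1/c_*\},\qquad
{\cal S}=\{(0,\vec k):|\vec k|=1\}.
\]
I call the NG modes {\it stable} if $D_k$ is positive definite on $\cal T$
and negative definite on $\cal S$. This says that in a fixed flat metric they
have positive kinetic and gradient energy and phase speeds below $c_*$. If a
proper subgroup of the Lorentz group is unbroken, the corresponding
components of $\chi$ drop out of the symbol, and definiteness refers to the
others. Completing the square gives
\begin{equation}
\cN_k(E)=\Sigma_k(h)+M_k(E),\qquad M_k(E)=D_k\bigl(\chi-\chi_k(h)\bigr),
\label{schur}
\end{equation}
where $\chi_k(h)$ solves the NG equation. The form $\Sigma_k$ is exactly the
error made by using (\ref{sme}) once the NG modes are eliminated. Norms below
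are Euclidean norms of components.

\begin{result}\label{rigid}
Suppose that the NG modes are stable and that
$|\Sigma_k(h)|\le\delta\,|h|^2$ on ${\cal T}\cup{\cal S}$. Then, up to a
divergence, every coefficient of the nonlinear Lagrangian $\cK-\cL_q$ is at
most $C c_*^2\,\delta$ in magnitude, where $C$ is a numerical constant.
Moreover, $\delta=0$ is impossible.
\end{result}

\begin{proof}
Take $k\in{\cal T}$, a spatial basis covector $n\in{\cal S}$, and any basis
covector $\xi$. The tensor $F_{abc}=\xi_a(k_bn_c-k_cn_b)$ arises in two ways:
from $E=\xi\otimes n$ with wave covector $k$, and from $E=-\xi\otimes k$ with
wave covector $n$. Thus $\cN_k(\xi\otimes n)=\cN_n(\xi\otimes k)$. We have
$M_k\ge0$, $M_n\le0$, $|h|\le2|E|$ and $|k|^2\le2$, so (\ref{schur}) gives
\[
0\le M_k(\xi\otimes n)\le
\Sigma_n(\xi\otimes k+k\otimes\xi)-\Sigma_k(\xi\otimes n+n\otimes\xi)
\le12\,\delta .
\]
The twelve tensors $\xi\otimes n$ form an orthonormal basis of the space
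$E_{a0}=0$. A positive semidefinite form is bounded by its trace, so on this
space $M_k(E)\le144\,\delta|E|^2$ and $|\cN_k(E)|\le148\,\delta|E|^2$.

Any $E$ is brought into this space by subtracting $E_{a0}k_b$. This leaves
$F$ unchanged and at most doubles $|E|^2$. Therefore
$|\cN_k(E)|\le296\,\delta|E|^2$ for all $E$ and all $k\in{\cal T}$. The symbol
is a homogeneous quadratic polynomial in $k$, so its coefficients are bounded
by a numerical multiple of $c_*^2\delta$. The linear map from Lagrangians
modulo divergences to symbols is injective and acts between spaces of finite
dimension. The same bound therefore holds for $\cN$. If $\delta=0$, then
$\cN_k=0$ and so $D_k=0$, contrary to stability.
\end{proof}

The vector models with a Maxwell kinetic term escape this result because one
of their NG modes has no gradient energy. Omitting the NG kinetic terms
altogether does not work either.

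\begin{result}\label{obstruct}
Let $\cK=\cL_q$ with $q$ Lorentzian. Consider a linearized vacuum solution
consisting of a plane gravitational wave
$h_{ab}=\varepsilon_{ab}\cos(k\cdot x)$ and any $\chi$ for which $\chi$ and
$\partial\chi$ are bounded. It extends to second order only if
$\hat k=q^{-1}k$ is an eigenvector of $\bar s^a{}_b$. For $\bar s\ne0$ this
fails in almost every direction.
\end{result}

\begin{proof}
Define the field equations $\cE^{ab}=0$ by
$16\pi G\,\delta S=\int\sqrt{-g}\,\cE^{ab}e_b{}^\mu\,\delta e_{a\mu}$. A
constant Lorentz transformation $\delta e^a=\ell^a{}_be^b$ changes $\cL_q$ by
$\cL_{\delta q}$, where $\delta q=\ell^Tq+q\ell$. Hence
\[
\sqrt{-g}\,\ell_{ab}\cE^{ab}=\sqrt{-g}\,\cL_{\delta q}+\partial_\mu j^\mu ,
\]
with $j^\mu$ built from $e$ and $\partial e$. The left side has no linear
part, by Result~\ref{dual}. The second-order equations therefore require its
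quadratic part to vanish on the first-order solution.

Average this condition over large boxes. Divergences of bounded quantities
drop out, leaving the average of (\ref{sme}) with $\delta q$ in place of $q$.
Choose a $q$-orthonormal basis in which the null covector $k$ lies in the
$03$ plane and $\varepsilon$ is a nonzero traceless matrix in the $12$ block.
The average is then a nonzero multiple of
\[
(\det\varepsilon)\,\delta q_{ab}\hat k^a\hat k^b
=2(\det\varepsilon)\,\ell^{ab}\,(q\hat k)_a(\eta\hat k)_b ,
\]
where the $2\times2$ determinant is negative. This vanishes for all
antisymmetric $\ell^{ab}$ only if $q\hat k$ is parallel to $\eta\hat k$, which
is the stated condition. The eigenspaces of a nonzero traceless matrix are
proper subspaces, so they meet the null cone in a set of measure zero.
\end{proof}

Similar losses of an accidental linear symmetry are known in teleparallel
gravity \cite{bjd}, and soft-graviton arguments give related obstructions
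when the graviton is the only gravitational mode \cite{hs}.
Results~\ref{rigid} and \ref{obstruct} show that the place to look for a
viable theory is $\cL_q$ plus a small, nonzero NG kinetic term.

\section*{\centerline{A stable model}}

Choose a constant basis in which $q_{ab}={\rm diag}(-1,1,1,1)$. In this
section and the next, all components refer to it. The formulas above are
tensorial and remain valid. The matrix $\eta_{ab}$ is no longer in standard
form, and $\epsilon^{abcd}$ is $\pm\Delta^{1/2}$ times the permutation symbol,
where $\Delta=\det(\eta^{-1}q)$. Define
\begin{align*}
X_i&=\omega_{0i0},& \Omega_i&=\epsilon_{ijk}\omega_{0kj},& K&=\omega_{0ii},\\
Y_i&=\tfrac12\epsilon_{ijk}\omega_{jk0},& v_i&=\omega_{ijj},&
A&=\tfrac12\epsilon_{ijk}\omega_{ijk},
\end{align*}
with $\epsilon_{123}=1$. The model is
\begin{equation}
\cK=\cL_q+\cN,\qquad
\cN=\Delta\left[\lambda\,(X^2+Y^2-\Omega^2-A^2)
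-\lambda_1v^2-\lambda_2K^2\right],
\label{model}
\end{equation}
where
\[
0<\lambda\le\tfrac14,\qquad \lambda_1=\frac{2\lambda}{2+\lambda},\qquad
\frac1{\lambda_2}=\frac1\lambda-2+\lambda_1 .
\]
Both $\lambda_1$ and $\lambda_2$ are positive and equal
$\lambda+O(\lambda^2)$. They are chosen so that all modes have the same speed.
The model has the form (\ref{start}), with
\[
16\pi G\,S'=\int d^4x\sqrt{-g}\,
\left\{\bar s_{ab}\left[Q^{ab}(W)-Q^{ab}(\omega)\right]+\cN\right\}.
\]

\begin{result}\label{linear}
About flat spacetime, the model {\rm(\ref{model})} has eight modes. All have
positive energy and propagate on the null cone of $q$. Let a conserved
symmetric source couple to $h_{ab}$, and let it be smooth, spatially compact
and stationary in the far past. Then the retarded metric differs from that of
{\rm(\ref{sme})} by $O(\lambda)$, as given exactly in {\rm(\ref{response})}.
\end{result}

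\begin{proof}
Put $w_i=-E_{0i}$ and $\chi_{ij}=\epsilon_{ijk}\theta_k$, and let $L$ and $T$
label longitudinal and transverse parts. Since
$\delta w_i=-\partial_i\xi_0$ and $\delta h_{ij}=2\partial_{(i}\xi_{j)}$, the
conditions
\begin{equation}
\nabla\cdot w=0,\qquad h_{ij}=-2\psi\,\delta_{ij}+h^{TT}_{ij}
\label{slice}
\end{equation}
fix the gauge completely at each nonzero spatial wave vector. Write
\[
h_{00}=-2\phi,\qquad h^L_{0i}=\partial_iB,\qquad
b_i=\tfrac12\epsilon_{ijk}\partial_jh_{0k},\qquad \Phi=\phi+\dot B .
\]
The gauge-invariant content of the metric is $(h^{TT},b,\psi,\Phi)$.
Equation (\ref{lin}) gives
\begin{align*}
X&=\dot w-\nabla\phi,&\Omega&=\nabla\times w,&K&=\nabla^2B+3\dot\psi,\\
Y&=\dot\theta-b,&v&=2\nabla\psi+\nabla\times\theta,&A&=\nabla\cdot\theta .
\end{align*}
In the present basis (\ref{sme}) is $\Delta$ times the linearized GR
Lagrangian. With the notation $[f]=\dot f^2-|\nabla f|^2$, the latter is
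\begin{equation}
\tfrac14[h^{TT}]+2b^2-6\dot\psi^2+2|\nabla\psi|^2-4\nabla\Phi\cdot\nabla\psi .
\label{fp}
\end{equation}
Now add $\cN/\Delta$, use
$-6\dot\psi^2-4\nabla\dot B\cdot\nabla\psi\simeq6\dot\psi^2-4\dot\psi K$, and
complete the squares:
\begin{align}
\cK/\Delta\simeq{}&\tfrac14[h^{TT}]+\lambda[w]+\lambda[\theta^L]
+\lambda_1[\theta^T]+Z[\psi]\nonumber\\
&+(2+\lambda)\Bigl(b-\frac{\lambda_1}2\dot\theta^T\Bigr)^2
+\lambda\Bigl|\nabla\Bigl(\phi-\frac{2\psi}\lambda\Bigr)\Bigr|^2
-\lambda_2\Bigl(K+\frac{2\dot\psi}{\lambda_2}\Bigr)^2 .
\label{squares}
\end{align}
Here $Z=6+4/\lambda_2=4/\lambda-2+4\lambda_1>0$. The auxiliary fields $b$,
$\phi$ and $B$ appear only in the second line, and their equations set it to
zero. The first line describes $2+2+1+2+1=8$ modes of positive energy and
unit speed.

With a source, let a subscript $S$ denote the solution obtained from
(\ref{sme}). Up to a field-independent term, adding the source amounts to
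evaluating (\ref{fp}) on $h-h_S$. Put $\sigma=\psi-\psi_S$. The equations for
$\phi$, $B$ and $\psi$ give, in turn,
\[
\phi=2\sigma/\lambda,\qquad K=-2\dot\sigma/\lambda_2,\qquad
\Phi-\Phi_S=\sigma-2\lambda_1\psi .
\]
Inserting these in the identity
$\nabla^2\Phi=\nabla^2\phi+\dot K-3\ddot\psi$ gives a wave equation for
$\sigma$. The equations for $b$ and $\theta^T$ are
$2(b-b_S)=\lambda(\dot\theta^T-b)$ and
$\lambda(\ddot\theta^T-\dot b)=\lambda_1\nabla^2\theta^T$. The fields $w$ and
$\theta^L$ have no source. With $\Box=-\partial_t^2+\nabla^2$, the solution is
\begin{equation}
\begin{aligned}
h^{TT}&=h_S^{TT},&
\Phi&=\Phi_S+\sigma-2\lambda_1\psi,\\
b&=b_S+\tfrac12\lambda_1(\dot\theta^T-b_S),\quad&
\Box\theta^T&=-\dot b_S,\\
\psi&=\psi_S+\sigma,&
\Box\sigma&=\frac2Z\bigl(\nabla^2\Phi_S+3\ddot\psi_S
-2\lambda_1\nabla^2\psi_S\bigr).
\end{aligned}
\label{response}
\end{equation}
The operator $\Box$ does not depend on $\lambda$, and both $\lambda_1$ and
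$1/Z$ are $O(\lambda)$.
\end{proof}

For $\lambda\ll|\bar s|$, the leading departures from linearized GR are
therefore the usual SME signals, with all nine coefficients independent.

\section*{\centerline{The initial-value problem}}

The matter coefficients $\bar c_{\mu\nu}$ and $\bar a_\mu$ of
Ref.~\cite{mog} can be included at this stage. Take the matter to be any
number of massive complex scalar fields $\varphi$, each with its own kinetic
metric $(\eta_{ab}+2\bar c_{ab})e^ae^b$ and vector potential $\bar a_ae^a$.
Their rays obey the point-mass action of Ref.~\cite{mog}. Their stress tensor,
now included in $\cE^{ab}$, depends only on $e$, $\varphi$ and
$\partial\varphi$.

Let $L$ be the total Lagrangian density. It contains derivatives of the
coframe only through $de^a$, so it does not contain $\dot e_{at}$. Varying
$e_{at}$ gives four constraints on a surface $t=0$,
\begin{equation}
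\partial_i\pi^{ai}+\frac{\partial L}{\partial e_{at}}=0,\qquad
\pi^{ai}=\frac{\partial L}{\partial\dot e_{ai}} .
\label{constraint}
\end{equation}
These are the equations $\cE^{ab}e_b(t)=0$.

\begin{result}\label{cauchy}
For the model {\rm(\ref{model})}, take smooth data satisfying
{\rm(\ref{constraint})} on a surface that is spacelike for $q_{ab}e^ae^b$ and
for the matter metrics. The data need not be small.
\begin{enumerate}
\item[\rm(a)] They have a smooth local development, which is unique up to
diffeomorphisms and depends continuously on the data.
\item[\rm(b)] The gravitational field has eight degrees of freedom about every
such configuration.
\item[\rm(c)] On any bounded region, every smooth solution of the linearized
vacuum equations on $\mathbb R^4$ is tangent to a family of exact solutions.
\end{enumerate}
\end{result}

The proof uses Leray's theorem \cite{leray} in the following form. Consider a
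smooth quasilinear system whose principal part is diagonal for some choice of
Leray weights. Suppose each diagonal entry is strictly hyperbolic with respect
to the initial surface. Then smooth data have a local smooth solution, unique
in the domain of dependence. On compact parts of that domain, nearby data also
have solutions, which depend continuously on the data and smoothly on
parameters. I also use the device of Kov\'acs and Reall \cite{kr} of putting
gauge modes and gauge-violating modes on separate auxiliary cones.

\begin{proof}
In frame components, the principal symbol $P(k)$ of $\cE^{ab}$ is a constant
multiple of the matrix of $\cK_k$. This holds at every point of every
configuration, since $\cK$ has constant coefficients. The flat-space formula
(\ref{squares}) therefore controls the full equations. Regard $E$ as a
$4\times4$ matrix. Gauge invariance says that $P(k)(\xi\otimes k)=0$ and
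$(P(k)E)\,k=0$.

{\it Gauge fixing.} For $r=0,1,2$, let
$p_r^{ab}={\rm diag}(-1,c_r^2,c_r^2,c_r^2)$ with $c_r=1/(r+1)$, and let
$p_r(k)=p_r^{ab}k_ak_b$. Thus $p_0=q^{-1}$. The three null cones are nested
and meet only at the origin. The product $p(k)=p_0(k)p_1(k)p_2(k)$ is
therefore strictly hyperbolic with respect to every $q$-timelike covector.
Define
\[
C_a=p_1^{bc}\,e_b{}^\mu e_c{}^\nu\,\partial_\mu e_{a\nu},\qquad
\cR^{ab}=\cE^{ab}+\delta^{ac}\,p_2^{bd}\,e_d(C_c).
\]
The reduced equations $\cR^{ab}=0$ have principal symbol
\[
\cP(k)E=P(k)E+(E\,p_1k)\otimes(p_2k).
\]

{\it The inverse symbol.} I claim that $\Pi(k)=p(k)\cP(k)^{-1}$ is a
polynomial in $k$. Fix a real $\vec k\ne0$, and let $p(k)\neq0$. To solve
$\cP E=J$, put
\[
z=Jk/p_2(k),\qquad J'=J-z\otimes p_2k ,
\]
so that $J'k=0$. On the gauge slice (\ref{slice}), formula (\ref{squares})
diagonalizes $P(k)$ by a triangular change of variables, which is polynomial
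in $k_0$ and has a polynomial inverse. Eight diagonal entries are nonzero
multiples of $p_0(k)$. The other four are nonzero and independent of $k_0$.

There is thus an $E'$ in the slice such that $PE'-J'$ annihilates the slice,
and $p_0(k)E'$ is obtained from $J'$ by a matrix polynomial in $k_0$. Since
$PE'-J'$ also annihilates the gauge directions, it vanishes. Then
\[
E=E'+\frac{z-E'p_1k}{p_1(k)}\otimes k
\]
solves $\cP E=J$. Hence $\Pi(k)$ is a polynomial in $k_0$ for each real
$\vec k\ne0$.

At $k=(1,\vec0)$, the form $\cK_k/\Delta$ equals
\[
\tfrac14h_{ij}h_{ij}-\tfrac14(1+\lambda_2)(h_{ii})^2+\lambda(w^2+\theta^2),
\]
which is nondegenerate on the slice $E_{a0}=0$. The same construction shows
that $\cP(1,\vec0)$ is invertible. As a polynomial in $k_0$, $\det\cP$
therefore has a nonzero constant leading coefficient. Dividing
$p\,{\rm adj}\,\cP$ by $\det\cP$ in the variable $k_0$ then gives a quotient
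and a remainder that are polynomial in all of $k$. The remainder vanishes for
real $\vec k\ne0$, so it vanishes identically. This proves the claim. The
matrix $\Pi$ is homogeneous of degree four, and $\Pi\cP=\cP\Pi=p$.

{\it The reduced equations.} Let $\hat\Pi$ and $\hat\cP$ be the operators
obtained by replacing $k_a$ by $e_a$, in any fixed order. The system
$\hat\Pi\cR=0$ has order six. After multiplication by the coframe, its
principal part is the scalar operator with symbol $p$, acting on each
$e_{a\mu}$. It contains at most five derivatives of $\varphi$. The matter wave
equations contain at most one derivative of $e$. Assign weight $6$ to all
unknowns, weight $0$ to the gravitational equations and weight $4$ to the
matter equations. Leray's theorem then applies.

The initial surface is noncharacteristic for $\cP$. We may therefore choose
the higher time derivatives in the data so that $\partial_t^j\cR=0$ initially
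for $j\le3$. The surface is also noncharacteristic for $\Pi$, so
$\hat\Pi\cR=0$ extends this to all $j$. Now $\hat\cP\hat\Pi\cR=0$ is a linear
homogeneous system for $\cR$ with principal symbol $p$ and zero data. Hence
$\cR=0$.

{\it The original equations.} Choose the initial $\dot e_{at}$ so that
$C_a=0$ at $t=0$. This does not affect (\ref{constraint}). The constraints
and $\cR=0$ then give $\dot C_a=0$ at $t=0$. When the matter equations hold,
diffeomorphism invariance gives the identity
$e_b(\cE^{ab})+(\omega\cE)^a=0$, whose last term is bilinear in $\omega$ and
$\cE$. With $\cR=0$, this is a homogeneous wave system for $C_a$ with
principal symbol $p_2$. Thus $C_a=0$, and so $\cE^{ab}=0$.

Conversely, $C_a=0$ is equivalent to the linear wave equations
$p_1^{bc}e_b(e_c(x^\mu))=0$ for the coordinates. Any solution can be brought
locally to this gauge by a change $x\to x+O(t^2)$, which among the data alters
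only $\dot e_{at}$. This gives uniqueness up to diffeomorphisms, and allows
local solutions to be patched together. Part (a) follows.

For (b), let $k=dt$. If $P(k)E=0$, add a gauge term to make $E\,p_1k=0$. Then
$\cP(k)E=0$, and so the original $E$ was pure gauge. The map
$\dot e_{ai}\mapsto\pi^{ai}$ is therefore invertible. There are twelve
canonical pairs, four constraints and four gauge freedoms, which leaves eight
pairs.

For (c), let $E$ be the linearized solution and $\alpha$ a small parameter.
At $t=0$, perturb the flat coframe by $\alpha E$. Set $\pi^{a1}$, $\pi^{a2}$
and $\pi^{a3}|_{x^3=0}$ equal to $\alpha$ times their linearized values. By
(b), the constraints (\ref{constraint}) are ordinary differential equations in
$x^3$ for $\pi^{a3}$. For small $\alpha$ they have a solution, smooth in
$\alpha$, on any prescribed cube. Choose the cube so that its flat domain of
dependence contains a neighborhood of the closure of the given region, and
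evolve. The derivative at $\alpha=0$ solves the linearized equations with the
canonical data of $E$. It thus differs from $E$ by a gauge term, which an
$\alpha$-dependent diffeomorphism removes.
\end{proof}

Part (c) shows that any $\lambda>0$ removes the obstruction of
Result~\ref{obstruct} on bounded regions.

\section*{\centerline{The metric at second order}}

Return to an $\eta$-orthonormal basis. Take $\bar s_{0j}=0$, take the time
direction in (\ref{model}) along $e_0$, and rotate the axes so that
$q={\rm diag}(-q_0,q_1,q_2,q_3)$. Sums over $j$ are now written explicitly.
For a static mass, (\ref{response}) gives $\Phi=(1-2\lambda_1)\psi$, with
$\chi=0$. The linear solution is therefore the first-order part of
\begin{equation}
e^0=\exp(-V)\,dt,\qquad e^j=\exp(\gamma_jV)\,dx^j,\qquad
\gamma_j=\frac{q_j}{q_0(1-2\lambda_1)} .
\label{ansatz}
\end{equation}
Write that first-order part as $E=VE_*$, with $E_*$ constant.

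For the coframe (\ref{ansatz}), the exact $F_{abc}$ is the linear expression
with $\partial_jV$ replaced by $k_j=e_j(V)$. Hence $\cK=\cK_k(E_*)$ exactly.
Equations (\ref{model}) and (\ref{fp}) then give
\begin{equation}
\sqrt{-g}\,\cK=\frac{\Delta}{q_0^2}
\Bigl(\lambda-\frac2{1-2\lambda_1}\Bigr)
\sum_j\frac{\exp(\kappa_jV)}{q_j}\,(\partial_jV)^2,
\label{reduced}
\end{equation}
where $\kappa_j=\gamma_1+\gamma_2+\gamma_3-1-2\gamma_j$. Varying $V$ yields one
combination of the vacuum field equations,
\begin{equation}
\sum_j\frac1{q_j}\Bigl[\partial_j^2V
+\kappa_j\Bigl(V\partial_j^2V+\tfrac12(\partial_jV)^2\Bigr)\Bigr]=O(V^3).
\label{second}
\end{equation}

This equation holds for every stationary solution with the same first-order
part, whether or not it has the form (\ref{ansatz}), provided $V$ is defined
by $g_{00}=-\exp(-2V)$. Such a solution differs from (\ref{ansatz}) by a
second-order perturbation $E'$ with $h'_{00}=0$. Its contribution to this
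combination of equations has symbol $\cK_k(E_*,E')$, the polarized form at
spatial $k$. That is proportional to $h'_{00}$, because $E_*$ solves the
linear equations for a source with only a $00$ component. So it vanishes.

Put $y^j=\sqrt{q_j}\,x^j$ and $n=y/|y|$, and take the first-order potential to
be a monopole $U\propto1/|y|$. Let $\bar\kappa=\frac13\sum_j\kappa_j$ and
$\hat\kappa=\sum_j(\kappa_j-\bar\kappa)n_j^2$. The second-order part of $V$
obeys
\[
\nabla_y^2V_2=-\bigl(\tfrac72\hat\kappa+\tfrac12\bar\kappa\bigr)U^2/|y|^2 .
\]
Since $\nabla_y^2|y|^{-2}=2|y|^{-4}$ and
$\nabla_y^2(\hat\kappa|y|^{-2})=-4\hat\kappa|y|^{-4}$, the solution is
\[
V_2=\bigl(\tfrac78\hat\kappa-\tfrac14\bar\kappa\bigr)U^2,
\]
up to harmonic terms that redefine the multipole moments of the body.

To first order in the coefficients,
$\kappa_j=2(\bar s_{jj}-\bar s_{00}+\lambda)$. Let $\hat s_{nn}$ be the
traceless part of $\bar s_{jk}$ contracted twice with $n$. In the coordinates
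fixed at first order by (\ref{ansatz}),
\begin{equation}
\begin{gathered}
g_{00}=-1+2U-2U^2\Bigl(1-\tfrac13\bar s_{00}-\tfrac74\hat s_{nn}
+\tfrac12\lambda\Bigr)+O(U^3),\\
U=\frac{GM}r\Bigl(1+\tfrac12\hat s_{nn}\Bigr),
\end{gathered}
\label{g00}
\end{equation}
where $GM$ is the measured mass parameter. The potential $U$ agrees with
Ref.~\cite{bk}. The correction to the $U^2$ term is the new prediction. In
the isotropic case the PPN parameters are
\[
\gamma=1-\tfrac43\bar s_{00}+2\lambda,\qquad
\beta=1-\tfrac13\bar s_{00}+\tfrac12\lambda .
\]

These results have several limits. The evolution theorem is local in time, and
positivity of energy is proved only for linear perturbations. Theories with
further massless fields lie outside the class (\ref{class}). Equation
(\ref{g00}) belongs to the model (\ref{model}), and an NG kinetic term that
lets a static mass excite $\chi$ at first order could change it. I have not
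matched the linearized effects of $\bar c_{\mu\nu}$ and $\bar a_\mu$ to those
in Ref.~\cite{mog}. Finally, Result~\ref{obstruct} warns against exchanging
the limits of weak field and small $\lambda$. Power counting suggests that
(\ref{sme}) applies when $|\bar s|U\ll\lambda\ll|\bar s|$, a range that is
wide in the solar system and narrow for neutron stars. This last estimate is
heuristic.

In conclusion, the linearized framework used to test Lorentz symmetry in
gravity is, for all nine coefficients $\bar s_{\mu\nu}$, a limit of generally
covariant theories with linearly stable vacua and well-posed equations. Within
the two-derivative theories of the metric and stable NG modes, it is never
exact. Approaching it with bounded NG speeds forces the nonlinear Lagrangian
toward $R+\bar s_{ab}Q^{ab}(W)$. The model (\ref{model}) gives a definite set
of equations in which the effects of these coefficients on strong gravitational
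fields can be calculated.

\end{document}
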